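\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}_2}
\newcommand{\NR}{N^{\rightarrow}}
\newcommand{\NL}{N^{\leftarrow}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Exact Fluctuations of Internal Aggregation Models\\ on the Comb}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact size of the fluctuations of \emph{internal diffusion limited aggregation} (IDLA) on the comb $\C$. Let $r$ be the radius of the limit shape. After division by $\sqrt{\log r}$, the inner error converges almost surely to $1/\sqrt2$. The outer error has lower limit $1/\sqrt2$, but its upper limit is a larger constant $1.32\ldots$, given by an explicit series and caused by rare tentacles along the backbone. The teeth have asymptotically independent Gaussian lengths, and the two errors have independent Gumbel limit laws. We also show that \emph{rotor-router aggregation} stays within bounded distance of the limit shape for every choice of rotors.
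\end{abstract}

\section{Introduction}

In \emph{internal diffusion limited aggregation} (IDLA), particles are released one at a time from the root $o$ of a graph. Each follows a simple random walk and settles at the first vacant vertex it meets. The first $n$ particles form the \emph{IDLA cluster} $A_n$. The model goes back to \textsc{Diaconis and Fulton} \cite{DF}.

On $\Z^d$ the limit shape is a ball, by \textsc{Lawler, Bramson and Griffeath} \cite{LBG}. \textsc{Asselah and Gaudilli\`ere} \cite{AG1} and \textsc{Jerison, Levine and Sheffield} \cite{JLS1,JLS2} bounded the errors by a multiple of $\log(\text{radius})$ for $d=2$, and of $\sqrt{\log(\text{radius})}$ for $d\ge3$. The second order is sharp \cite{AG2}. Averaged fluctuations are Gaussian; see \cite{JLS3}, and \cite{BSY} for cylinders.

\emph{Rotor-router aggregation} replaces the random walks by deterministic ones: each vertex sends its successive visitors to its neighbours in a fixed cyclic order. On $\Z^d$ it has the same limit shape as IDLA, by \textsc{Levine and Peres} \cite{LP}.

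We study both models on the \emph{comb} $\C$. Its vertex set is $\Z^2$, its root is $o=(0,0)$, and its edges are the vertical edges of $\Z^2$ together with the edges of the $x$-axis, called the \emph{backbone}. Put
\[
\|(x,y)\|=|x|+\sqrt{3|y|},\qquad r=r(n)=(9n/4)^{1/3},\qquad
\mathcal B_n=\{z\in\C:\|z\|\le r\}.
\]
\textsc{Huss and Sava} \cite{HS} identified $\mathcal B_n$ as the shape of the divisible sandpile. They proved that, for each $\varepsilon>0$, almost surely $\mathcal B_{n(1-\varepsilon)}\subset A_n$ for all large $n$. In terms of the \emph{inner} and \emph{outer errors}
\[
\delta_I(n)=r-\min_{z\notin A_n}\|z\|,\qquad \delta_O(n)=\max_{z\in A_n}\|z\|-r,
\]
this says $\delta_I\le o(r)$. The best result we know of is due to \textsc{Asselah and Rahmani} \cite[Theorem 1.2]{AR}: there is a constant $a$ such that almost surely both errors are eventually at most $a\sqrt{\log r}$. They remark that this suggests Gaussian fluctuations, like those of independent segments. They also bound the probability of a thin tentacle of length $J$ along the backbone by $e^{-cJ^2}$. For rotor-router aggregation, \cite{HS} gives an inner bound for arbitrary rotors, and \cite{HS2} gives the exact shape for one configuration. The abelian sandpile has the same limit shape, by \textsc{Kaiser, Sava-Huss and \"Uberbacher} \cite{KSU}.

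Our main result, Theorem \ref{thm:as}, states that almost surely
\[
\lim_{n\to\infty}\frac{\delta_I(n)}{\sqrt{\log r}}
=\liminf_{n\to\infty}\frac{\delta_O(n)}{\sqrt{\log r}}=\frac1{\sqrt2},
\qquad
\limsup_{n\to\infty}\frac{\delta_O(n)}{\sqrt{\log r}}=\sqrt\alpha\approx1.32,
\]
where $\alpha$ is the series \eqref{eq:alpha}. Thus the order in \cite{AR} is optimal, and the infimum of the admissible constants $a$ is $\sqrt\alpha$. Theorem \ref{thm:law} confirms the picture of independent Gaussian teeth and gives the joint limit law of the two errors. That picture accounts for the constant $1/\sqrt2$. The larger constant comes from tentacles, whose probability turns out to be $e^{-(1+o(1))J^2/\alpha}$.

Section \ref{sec:prelim} builds IDLA from independent clocks and analyses a single tooth. Section \ref{sec:odo} shows that the odometer on the backbone fluctuates much less than the teeth do. The two theorems on IDLA are proved in Section \ref{sec:idla}. In Section \ref{sec:rotor} we show that every tooth of the rotor-router cluster has the length prescribed by $\mathcal B_n$ up to an absolute constant, whatever the rotors.

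\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $\ell=\log n$ and $d_x=(r-|x|)_+$. The letter $C$ denotes constants that do not depend on $n$. An event is \emph{very likely} if it fails with probability $O(n^{-5})$. The standard normal tail is $\Pb$. The \emph{column} $x$ is $\{x\}\times\Z$. It contains the two \emph{half-teeth} $e=(x,\pm)$, consisting of the vertices $(x,\pm h)$ with $h\ge1$. The \emph{height} of a half-tooth is its number of occupied vertices.

\subsection{Clocks}

We use a continuous-time form of the instruction stacks of \cite{DF}, in the spirit of Rubin's construction \cite{Davis}. For $x\in\Z$ let $\NR_x,\NL_x$ be Poisson processes of rate $1$. Let $\Gamma_x(i)$ be the $i$-th jump time of $\NR_x$, with $\Gamma_x(0)=0$. For each half-tooth $e$ take standard exponential variables $\xi_{e,i}$ and put
\[
T_e(h)=\sum_{i=1}^h i\,\xi_{e,i},\qquad H_e(t)=\max\{h\ge0:T_e(h)\le t\},\qquad B_x=H_{(x,+)}+H_{(x,-)}.
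\]
All the Poisson processes and exponential variables are independent. The process $H_e$ jumps from $h$ to $h+1$ at rate $1/(h+1)$.

Each backbone vertex has a local time, initially $0$. When a particle is at an already occupied vertex $(x,0)$, the local time there runs until one of $\NR_x$, $\NL_x$, $H_{(x,+)}$, $H_{(x,-)}$ jumps. In the first two cases the particle steps right or left, and settles if it finds a vacant vertex. In the other two it settles at the first vacant vertex of the corresponding half-tooth. A simple random walk that enters a half-tooth of height $h$ reaches its first vacant vertex before returning with probability $1/(h+1)$. By lack of memory, the resulting process $(A_n)$ is therefore IDLA.

The \emph{odometer} $u(x)=u_n(x)$ is the local time at $(x,0)$ when $n$ particles have settled. The half-tooth $e=(x,\pm)$ then has height $H_e(u(x))$, and $u(x)>0$ implies $(x,0)\in A_n$. Let $F(x)$ be the number of occupied vertices in the columns $\ge x$. For $x\ge0$,
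\begin{align}
F(x+1)&=\NR_x(u(x))-\NL_{x+1}(u(x+1)),\label{eq:flux}\\
F(x)-F(x+1)&=\ind_{\{(x,0)\in A_n\}}+B_x(u(x)).\label{eq:mass}
\end{align}
The negative half of the backbone is treated by symmetry.

\subsection{A single half-tooth}

In this subsection we drop the index $e$.

\begin{lem}\label{lem:poisson}
\textup{(a)} $\sqrt{2t}-1\le\E H(t)\le\sqrt{2t}$.

\textup{(b)} Let $S$ be a finite sum of independent variables, each Poisson or distributed as some $H(t)$, and let $\mu=\E S$. Then
\[
\P\big[|S-\mu|\ge10(\sqrt{\mu\ell}+\ell)\big]\le2n^{-10},\qquad \P[S\ge w]\le(e\mu/w)^w\quad(w>0).
\]

\textup{(c)} $\P[T(h)>t]\le e^{h-t/h}$ for $h\ge1$.
\end{lem}

\begin{proof}
For real $\theta$, the function $(e^\theta-1)e^{\theta h}$ is nondecreasing in $h$, while $1/(h+1)$ is decreasing. Chebyshev's association inequality gives
\[
\frac{d}{dt}\E e^{\theta H}=\E\frac{(e^\theta-1)e^{\theta H}}{H+1}\le(e^\theta-1)\,\E e^{\theta H}\,\frac{d}{dt}\E H .
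\]
Hence $\E e^{\theta H}\le\exp((e^\theta-1)\E H)$, and (b) follows as for Poisson variables. Expanding at $\theta=0$ gives $\operatorname{Var}H\le\E H$. Since $H(H+1)-2t$ is a martingale, $(\E H)^2+\E H\le2t\le(\E H)^2+2\E H$, which proves (a). Finally, conditioning on $T(h-1)$,
\[
\P[T(h)>t]\le\E e^{-(t-T(h-1))/h}=e^{-t/h}h^h/h!\le e^{h-t/h}.\qedhere
\]
\end{proof}

The fluctuation of a half-tooth, measured in the units of $\|\cdot\|$, is
\[
Y(h)=(18\,T(h))^{1/4}-\sqrt{3h}.
\]
It is asymptotically normal with variance $1/4$. We need the corresponding tail bound, with the same variance, also for small $h$.

\begin{lem}\label{lem:gauss}
For all $h\ge1$ and $y\ge0$ we have $\P[|Y(h)|\ge y+1]\le2e^{-2y^2}$.
\end{lem}

\begin{proof}
For $\theta<1$ let $\Lambda(\theta)=-\int_0^1\log(1-\theta s)\,ds$. Its derivative $\Lambda'(\theta)=-(\theta+\log(1-\theta))/\theta^2$ increases from $0$ to $\infty$, and $\Lambda'(0)=1/2$. For $q>0$ define $\theta^*(q)$ by $\Lambda'(\theta^*)=q^4/2$, and put $I(q)=\theta^*q^4/2-\Lambda(\theta^*)$. Comparing sums with integrals,
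\[
\log\E e^{\theta T(h)/(h+1)}\le(h+1)\Lambda(\theta)\quad(0\le\theta<1),\qquad
\log\E e^{\theta T(h)/h}\le h\Lambda(\theta)\quad(\theta\le0).
\]
By Markov's inequality,
\begin{align*}
\P\big[(18T(h))^{1/4}\ge q\sqrt{3(h+1)}\big]&\le e^{-(h+1)I(q)}&&(q\ge1),\\
\P\big[(18T(h))^{1/4}\le q\sqrt{3h}\big]&\le e^{-hI(q)}&&(q\le1).
\end{align*}
As $\sqrt{3(h+1)}\le\sqrt{3h}+1$, it suffices to prove $I(q)\ge6(q-1)^2$.

Put $p=1/q$ and $\theta=6(q-1)/q^3=6p^2(1-p)\le8/9$. Then
\[
\Xi(p):=\theta^2\big(q^4/2-\Lambda'(\theta)\big)=18(1-p)^2+\theta+\log(1-\theta)
\]
satisfies
\[
\Xi(1)=0,\qquad \Xi'(p)=-\frac{36(1-p)^4(1+3p)}{1-\theta}\le0 .
\]
So $\theta^*(q)-\theta$ has the sign of $q-1$. The same is then true of $I'(q)-12(q-1)=2q^3(\theta^*(q)-\theta)$. Since $I(1)=0$, the inequality follows.
\end{proof}

\begin{lem}\label{lem:md}
\textup{(a)} As $\rho\to\infty$, uniformly in $0\le y\le\rho^{1/4}$ and for either sign,
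\[
\P\Big[\pm\Big(\sqrt{3H(\rho^4/18)}-\rho\Big)>y\Big]=(1+o(1))\,\Pb(2y).
\]
\textup{(b)} For fixed $c>0$, as $Q\to\infty$,
\[
\P\Big[\max_{1\le h\le Q^4}|Y(h)|\ge c\sqrt{\log Q}\Big]\le Q^{-2c^2+o(1)}.
\]
\end{lem}

\begin{proof}
The variable $T(h)$ has mean $h(h+1)/2$ and variance $\sigma_h^2=h^3/3+O(h^2)$. For $S_h=(T(h)-\E T(h))/\sigma_h$ we have
\begin{equation}\label{eq:mgf}
\log\E e^{zS_h}=z^2/2+O(|z|^3/\sqrt h),\qquad |z|\le\sqrt h/4 .
\end{equation}

(a) Let $h$ be large and $0\le z\le h^{1/6}$, and tilt the law by $e^{zS_h}$. The summands remain independent exponentials, and $S_h$ gets mean $z+O(z^2/\sqrt h)$ and variance $1+O(z/\sqrt h)$. By the Berry--Esseen theorem, the tilted distribution function of $S_h-z$ is within $O((1+z^2)/\sqrt h)$ of the standard normal one. Hence
\[
\P[S_h>z]=e^{-z^2/2+O(z^3/\sqrt h)}\Big(e^{z^2/2}\Pb(z)+O\Big(\frac{1+z^2}{\sqrt h}\Big)\Big)
=\Pb(z)\Big(1+O\Big(\frac{1+z^3}{\sqrt h}\Big)\Big).
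\]
The same holds for $-S_h$. The events in (a) are $\{T(h)\le\rho^4/18\}$ and $\{T(h)>\rho^4/18\}$, for integers $h=(\rho\pm y)^2/3+O(1)$. For these,
\[
(\E T(h)-\rho^4/18)/\sigma_h=\pm2y+O((1+y^2)/\rho),
\]
and (a) follows.

(b) For $h\le(\log Q)^2$ use Lemma \ref{lem:gauss} and a union bound. Fix $\varepsilon>0$ and cover the remaining range by $O(\log Q)$ intervals $[h_0,h_1]$ with $h_1\le(1+\varepsilon)h_0$. There $y=c\sqrt{\log Q}$ is $o(\sqrt h)$, so $|Y(h)|\ge y$ implies
\[
|T(h)-\E T(h)|\ge(2-o(1))y\sigma_h\ge z\sigma_{h_1},\qquad z=2y(1+\varepsilon)^{-2}.
\]
By Doob's maximal inequality and \eqref{eq:mgf}, this happens for some $h\in[h_0,h_1]$ with probability at most $2e^{-(1-o(1))z^2/2}$. Now let $\varepsilon\to0$.
\end{proof}

\section{The Odometer Function}\label{sec:odo}

The divisible sandpile of \cite{HS} suggests that $u(x)\approx d_x^4/18$. We prove a quantitative version by comparing $u$ with random barriers, built from the same clocks. The comparison is a two-sided form of the least action principle \cite{FLP}.

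\begin{lem}\label{lem:compare}
Let $v:\{0,\dots,x_0\}\to[0,\infty)$, and set
\[
G(x+1)=\NR_x(v(x))-\NL_{x+1}(v(x+1))\quad(0\le x<x_0),\qquad G(x_0+1)=0.
\]

\textup{(a)} If $u(0)\le v(0)$ and $G(x)-G(x+1)\le B_x(v(x))$ for $1\le x\le x_0$, then $u\le v$ on $\{0,\dots,x_0\}$.

\textup{(b)} If $u(0)\ge v(0)$, $v(x_0)=0$ and $G(x)-G(x+1)\ge2+B_x(v(x))$ for $1\le x<x_0$, then $u\ge v$ on $\{0,\dots,x_0\}$.
\end{lem}

\begin{proof}
(a) Suppose that $[p,q]\subset[1,x_0]$ is a maximal interval on which $u>v$. By \eqref{eq:flux} and monotonicity of the clocks, $F(p)\le G(p)$ and $F(q+1)\ge G(q+1)$; for $q=x_0$ the latter holds because $F\ge0$. Thus $F(p)-F(q+1)\le\sum_{x=p}^qB_x(v(x))$. The backbone is occupied on $[p,q]$, so this contradicts \eqref{eq:mass}.

(b) A maximal interval on which $v>u$ lies in $[1,x_0-1]$. Now $F(p)\ge G(p)$ and $F(q+1)\le G(q+1)$. Thus $F(p)-F(q+1)\ge\sum_{x=p}^q(2+B_x(u(x)))$, again contradicting \eqref{eq:mass}.
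\end{proof}

\subsection{Barriers}

Take real numbers $c\le n$ and $D\ge\ell^{1/3}$, and an integer $1\le x_0\le c$. Take also $\iota\in\{0,2\}$, a number $0\le v_0\le2D^4$, and a deterministic function $g$ with $0\le g(j)\le2(j+D)^2$ for $j\ge c-x_0$. Define $v(x_0)=v_0$ and, working towards the origin,
\begin{equation}\label{eq:barrier}
G(x)=\sum_{x'=x}^{x_0}\Big(\iota+B_{x'}\big(g(c-x')^2/2\big)\Big),\qquad
v(x)=\Gamma_x\big(\NL_{x+1}(v(x+1))+G(x+1)\big).
\end{equation}
Then $v$ and $G$ are related as in Lemma \ref{lem:compare}. Put
\[
V(x)=v_0+\sum_{x<x'\le x_0}2(x'-x)\,g(c-x').
\]

\begin{lem}\label{lem:conc}
There is an absolute constant $C_1$ such that, with probability $1-O(n^{-9})$,
\[
|v(x)-V(x)|\le C_1\sqrt\ell\,(c-x+D)^{5/2}\qquad\text{for all }0\le x\le x_0.
\]
\end{lem}

\begin{proof}
Write $\rho=c-x+D$, so that $\rho^3\ge\ell$. All constants in this proof are absolute. By Lemma \ref{lem:poisson}, with probability $1-O(n^{-9})$,
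\[
G(x)=\sum_{x'=x}^{x_0}2g(c-x')+O(\sqrt\ell\rho^{3/2})\qquad\text{for all }1\le x\le x_0.
\]
Condition on such a $G$, which is independent of the Poisson processes. Then $\tilde V(x)=v_0+\sum_{x<x'\le x_0}G(x')$ equals $V(x)+O(\sqrt\ell\rho^{5/2})$ and is $O(\rho^4)$. Given $v(x+1)$, the variable $v(x)$ is a Gamma variable whose shape is $G(x+1)$ plus a Poisson variable of mean $v(x+1)$. So for $\theta<1$,
\begin{equation}\label{eq:laplace}
\E\big[e^{\theta v(x)}\,\big|\,v(x+1)\big]=(1-\theta)^{-G(x+1)}\exp\Big(\frac{\theta}{1-\theta}\,v(x+1)\Big).
\end{equation}
Let $|\theta|\le1/(4\rho)$. For $i\le x_0-x$ put $\theta_i=\theta/(1-i\theta)=\theta+O(\rho\theta^2)$. Iterating \eqref{eq:laplace},
\[
\log\E e^{\theta v(x)}=\theta_{x_0-x}v_0-\sum_{i=0}^{x_0-x-1}G(x+i+1)\log(1-\theta_i)=\theta\tilde V(x)+O(\theta^2\rho^5).
\]
Apply Markov's inequality with $\theta=\pm\sqrt\ell\rho^{-5/2}/4$, and take a union bound over $x$.
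\end{proof}

For $c>0$ put
\[
W_c(x)=\tfrac1{18}(c-|x|)_+^4,\qquad \mathcal E_c(x)=\sqrt\ell\,\big((c-|x|)_++\ell^{1/3}\big)^{5/2}.
\]

\begin{lem}\label{lem:barriers}
There is a constant $C$ such that, for each $c\in[r/2,2r]$, it is very likely that both of the following hold.

\textup{(a)} If $u(0)\le c^4/18$, then $u\le W_c+C\mathcal E_c$ on $\Z$.

\textup{(b)} If $u(0)\ge c^4/18$, then $u\ge W_c-C\mathcal E_c$ on $\Z$.
\end{lem}

\begin{proof}
It suffices to treat $x\ge0$. Let $\lambda=\max(1,40C_1)\sqrt\ell$ and $D=\lambda^{2/3}$, and write $j=c-x$ and $\rho=j+D$. The error in Lemma \ref{lem:conc} is then at most $\lambda\rho^{5/2}/40$.

(a) Take $x_0=\lfloor c\rfloor$, $\iota=0$, $v_0=2D^4$ and $g(j)=j^2/3+\lambda\sqrt j$. Comparing the sum with an integral,
\[
V(x)=2D^4+\frac{j^4}{18}+\frac8{15}\lambda j^{5/2}+O(\lambda(j+1)^2),\qquad
\frac{g(j)^2}2=\frac{j^4}{18}+\frac13\lambda j^{5/2}+\frac{D^3j}2 .
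\]
The term $D^3j/2$ is at most $\lambda j^{5/2}/10$ if $j\ge3D$, and at most $3D^4/2$ otherwise. Therefore
\[
V(x)-\frac{g(j)^2}2\ge\frac\lambda{10}\big(j^{5/2}+D^{5/2}\big)-O(\lambda(j+1)^2)\ge\frac{\lambda\rho^{5/2}}{40}.
\]
On the event of Lemma \ref{lem:conc} we get $v(x)\ge g(j)^2/2\ge j^4/18$. In particular $G(x)-G(x+1)\le B_x(v(x))$ and $v(0)\ge u(0)$. Lemma \ref{lem:compare}(a) gives $u(x)\le v(x)\le j^4/18+C\lambda\rho^{5/2}$ for $x\le c$. For each integer $x\in(c,n]$, the same argument with $x$ in place of $c$ gives $u(x)\le2D^4$. For $x>n$ we have $u(x)=0$.

(b) Take $x_0=\lfloor c-5D\rfloor$, $\iota=2$, $v_0=0$ and $g(j)=j^2/3-\lambda\sqrt j$. Let $j_0=c-x_0$. On $[j_0,\infty)$ we have $g\ge0$ and $2g=P''$, where $P(j)=j^4/18-\frac8{15}\lambda j^{5/2}$. By the trapezoidal rule,
\[
V(x)=P(j)-P(j_0)-P'(j_0)(j-j_0)+O(\lambda j^2).
\]
Since $5D\le j_0<5D+1$, we have $0\le P(j_0)\le CD^4$ and $0\le P'(j_0)\le CD^3$. Hence $V(x)\ge j^4/18-C\lambda\rho^{5/2}$, and
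\[
\frac{g(j)^2}2-V(x)\ge\frac15\lambda j^{5/2}-O(\lambda j^2)\ge\frac{\lambda\rho^{5/2}}{40}.
\]
On the event of Lemma \ref{lem:conc} we get $v(x)\le g(j)^2/2\le j^4/18$. So Lemma \ref{lem:compare}(b) applies, and $u\ge v$ gives the claim for $x\le x_0$. For $x>x_0$ the claimed bound is negative if $C$ is large.
\end{proof}

\subsection{The odometer estimate}

\begin{thm}\label{thm:odo}
There is a constant $C$ such that the following are very likely.

\textup{(i)} For all $x\in\Z$,
\[
\big|(18u_n(x))^{1/4}-d_x\big|\le C\sqrt{\frac{\ell}{d_x+\ell^{1/3}}}\le C\ell^{1/3}.
\]

\textup{(ii)} The columns $|x|>\lceil r\rceil$ contain at most $C\ell^{4/3}$ particles in total.

\textup{(iii)} All half-teeth with $|x|\ge r$ have height at most $\ell/\sqrt{\log\ell}$.
\end{thm}

\begin{proof}
Let $c_\pm=r\pm K\sqrt{\ell/r}$, where $K$ is a large constant. For $c\in[r/2,2r]$ consider the deterministic times $t_x=(W_c(x)+C\mathcal E_c(x))_+$, or the same with $-C$. They satisfy $\sqrt{2t_x}=(c-|x|)_+^2/3+O(\sqrt{\ell r})$. By Lemma \ref{lem:poisson}, very likely
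\begin{equation}\label{eq:total}
\sum_{|x|\le\lceil c\rceil}B_x(t_x)=\frac49c^3+O(\sqrt\ell\,r^{3/2}),
\end{equation}
with an implied constant that does not depend on $c$. Note that
\[
\tfrac49c_\pm^3=n\pm\big(\tfrac43K+o(1)\big)\sqrt\ell\,r^{3/2}.
\]

If $u(0)\ge c_+^4/18$, then Lemma \ref{lem:barriers}(b) and \eqref{eq:total} give more than $n$ occupied vertices, provided $K$ is large. Suppose next that $u(0)\le c_-^4/18$. By Lemma \ref{lem:barriers}(a) and \eqref{eq:flux}, the number of particles to the right of column $x=\lceil c_-\rceil$ is at most $\NR_x(C\ell^{4/3})$. This is very likely $O(\ell^{4/3})$, and likewise on the left. Together with \eqref{eq:total} and the $O(r)$ backbone vertices, we obtain fewer than $n$ occupied vertices.

So very likely $c_-^4<18u(0)<c_+^4$, and Lemma \ref{lem:barriers} yields
\[
W_{c_-}-C\mathcal E_{c_-}\le u\le W_{c_+}+C\mathcal E_{c_+}.
\]
Since $|W_{c_\pm}(x)-W_r(x)|\le C(d_x+1)^3\sqrt{\ell/r}$, we get $|u-W_r|\le C\mathcal E_r$. Taking fourth roots, separately for $d_x\ge\ell^{1/3}$ and $d_x<\ell^{1/3}$, gives (i).

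In particular $u(x)\le C\ell^{4/3}$ for $|x|\ge r$, and (ii) follows from \eqref{eq:flux} as above. For (iii), apply the second bound of Lemma \ref{lem:poisson}(b) to $H_e(C\ell^{4/3})$, whose mean is $O(\ell^{2/3})$. The resulting probability is smaller than any power of $n$, and only the columns $|x|\le n$ can be occupied.
\end{proof}

\section{Internal Diffusion Limited Aggregation}\label{sec:idla}

Put $\kappa_h=\arcosh(1+1/h)$ and
\begin{equation}\label{eq:alpha}
\alpha=\sum_{h=1}^\infty\frac{8}{(4h^2-1)\big((2h+1)\kappa_h-(2h-1)\kappa_{h+1}\big)}\approx1.75 .
\end{equation}
All terms are positive, and the first one already exceeds $1/2$.

\begin{thm}\label{thm:as}
For IDLA on $\C$, with probability $1$,
\[
\lim_{n\to\infty}\frac{\delta_I(n)}{\sqrt{\log r}}=\frac1{\sqrt2},\qquad
\liminf_{n\to\infty}\frac{\delta_O(n)}{\sqrt{\log r}}=\frac1{\sqrt2},\qquad
\limsup_{n\to\infty}\frac{\delta_O(n)}{\sqrt{\log r}}=\sqrt\alpha .
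\]
\end{thm}

\begin{thm}\label{thm:law}
\textup{(a)} Fix $p$, and for each $n$ choose distinct half-teeth $e_i=(x_i,\pm)$, $1\le i\le p$, with $d_{x_i}\ge\sqrt r$. Let $h_i$ be their heights in $A_n$. Then the variables $(3h_i-d_{x_i}^2)/d_{x_i}$ converge jointly in law to independent standard normal variables.

\textup{(b)} Define $b_n\sim\sqrt{2\log r}$ by $4r\,\Pb(b_n)=1$. For all real $s$ and $t$,
\[
\lim_{n\to\infty}\P\big[b_n(2\delta_I(n)-b_n)\le s,\ b_n(2\delta_O(n)-b_n)\le t\big]=\exp(-e^{-s}-e^{-t}).
\]
\end{thm}

Theorem \ref{thm:odo} reduces the behaviour of the teeth to that of independent clocks. It does not control the \emph{overshoot}
\[
\omega_n=\max\{|x|:(x,0)\in A_n\}-r
\]
precisely enough, and we deal with this quantity first.

\subsection{The constant $\alpha$}

For $t\ge0$ let
\[
\varphi(t)=\sup_{h\ge1}\frac{1-t\kappa_h}{2h-1}.
\]
This function is positive and decreasing. Since $\kappa_h\ge h^{-1/2}$, we have $\varphi(t)\le t^{-2}$. Put
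\[
s_h=(2h+1)\kappa_h-(2h-1)\kappa_{h+1},\qquad t_h=2/s_h,\qquad t_0=0.
\]
As a function of a real variable, $\kappa_h$ has derivative $-1/(h\sqrt{2h+1})$, so it is decreasing and strictly convex. Hence $s_h\asymp h^{-1/2}$ and $s_h-s_{h+1}=(2h+1)(\kappa_h-2\kappa_{h+1}+\kappa_{h+2})>0$. Thus $t_h$ increases to infinity.

The $h$-th term in the supremum is at least the $(h+1)$-th exactly when $t\le t_h$. So the $h$-th term equals $\varphi$ on $[t_{h-1},t_h]$. Integration and summation by parts give
\begin{equation}\label{eq:area}
2\int_0^\infty\varphi\,dt=\int_0^\infty(\varphi-t\varphi')\,dt=\sum_{h\ge1}\frac{t_h-t_{h-1}}{2h-1}=\sum_{h\ge1}\frac{2t_h}{4h^2-1}=\frac\alpha2 .
\end{equation}

\subsection{The cluster seen from its tip}

For $X\ge1$ let $\tau_X$ be the first $n$ with $(X,0)\in A_n$. It is almost surely finite by Theorem \ref{thm:odo}. At time $\tau_X$ put, for $j\le X$,
\[
U_j=u(X-j),\qquad F_j=F(X-j+1),\qquad h_j^\pm=1+H_{(X-j,\pm)}(U_j).
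\]
The last particle left each of the vertices $(0,0),\dots,(X-1,0)$ for the last time by a step to the right. So for $j\ge1$, $U_j$ is a jump time of $\NR_{X-j}$. By \eqref{eq:flux} and \eqref{eq:mass} we have $U_0=0$, $F_1=1$ and
\begin{equation}\label{eq:chain}
U_j=\Gamma_{X-j}\big(\NL_{X-j+1}(U_{j-1})+F_j\big),\qquad F_{j+1}=F_j+m_j,\qquad m_j=h_j^++h_j^--1.
\end{equation}
This is a Markov chain whose transition law does not depend on $X$, and we may continue it for all $j$. Its first $J$ steps use only the clocks of the columns $X-J,\dots,X-1$. Descriptions of this Ray--Knight type are classical for random walks \cite{KKS}. \textsc{Hoffman, Johnson and Junge} \cite{HJJ} use a related construction for odometers of activated random walk.

\begin{prop}\label{prop:tip}
\textup{(a)} As $J\to\infty$, $\P[F_J\le J^{14/5}]\le\exp(-(1-o(1))J^2/\alpha)$.

\textup{(b)} For every $0<\alpha'<\alpha$ there is $M$ such that, for all large $J$,
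\[
\P[h_j^+,h_j^-\le M\text{ for all }1\le j\le J]\ge\exp(-J^2/\alpha').
\]
\end{prop}

\begin{proof}
A \emph{word} $w$ of length $L$ is a choice of values for $(h_j^+,h_j^-)$, $1\le j\le L$. It determines $m_j$, $F_j$ and $q_j=1/h_j^++1/h_j^-$. Let $\tilde U_j$ follow the first recursion in \eqref{eq:chain}, with these deterministic $F_j$. The probability of the word is
\begin{equation}\label{eq:word}
\P[w]=\E\prod_{j=1}^L\pi_{h_j^+}(\tilde U_j)\,\pi_{h_j^-}(\tilde U_j),\qquad \pi_h(t)=\P[T(h-1)\le t<T(h)].
\end{equation}
Define $\gamma_{L+1}=1$ and $1/\gamma_j=2+q_j-\gamma_{j+1}$, so that $\gamma_j\in(0,1)$ for $j\le L$. Integrate out $\tilde U_L,\dots,\tilde U_1$ in turn by \eqref{eq:laplace}, with $\theta=1-1/\gamma_j$ at the index $j$. This gives
\begin{equation}\label{eq:product}
\E\exp\Big(-\sum_{j=1}^Lq_j\tilde U_j\Big)=\prod_{j=1}^L\gamma_j^{F_j}.
\end{equation}
Write $\kappa(q)=\arcosh(1+q/2)$. This function is concave and increasing, and $\kappa(2/h)=\kappa_h$.

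\emph{The probability of one word.} Put $\psi(\gamma)=-\frac12\log(1-\gamma^2)$, which is convex and nonnegative. For fixed $\gamma\in(0,1)$, the function $\gamma'\mapsto\arcosh((1/\gamma+\gamma')/2)$ is concave. At $\gamma'=\gamma$ it has value $-\log\gamma$ and slope $\gamma/(1-\gamma^2)=\psi'(\gamma)$. It is therefore at most $-\log\gamma+\psi(\gamma')-\psi(\gamma)$. Taking $\gamma=\gamma_j$ and $\gamma'=\gamma_{j+1}$, we get
\[
-\log\gamma_j\ge\kappa(q_j)+\psi(\gamma_j)-\psi(\gamma_{j+1}),\qquad j<L.
\]
Multiply by the increasing numbers $F_j$ and sum by parts. Writing
\[
F_*=F_{L+1},\qquad S=\sum_{j<L}F_j\kappa(q_j),
\]
we obtain $-\sum_{j\le L}F_j\log\gamma_j\ge S-F_*\psi(\gamma_L)$. Here $\psi(\gamma_L)\le\frac12\log(1+1/q_L)\le\log F_*$. By Lemma \ref{lem:poisson}(c), $\pi_h(t)\le e^{h-t/h}$. So \eqref{eq:word} and \eqref{eq:product} imply
\begin{equation}\label{eq:upper}
\P[w]\le\exp(-S+2F_*+F_*\log F_*).
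\end{equation}

We next bound $S$ from below. By definition, $t\kappa_h+(2h-1)\varphi(t)\ge1$ for all $h$ and $t$. Average this over $h=h_j^+$ and $h=h_j^-$. Concavity of $\kappa$ gives $t\kappa(q_j)+m_j\varphi(t)\ge1$. For $\mu>0$ choose $t=F_{j+1}/\mu$, so that
\[
F_{j+1}\kappa(q_j)+\mu\,m_j\varphi(F_{j+1}/\mu)\ge\mu .
\]
Now sum over $j<L$. We have $\kappa(q_j)\le2$. Since $\varphi$ decreases, \eqref{eq:area} gives $\sum_jm_j\varphi(F_{j+1}/\mu)\le\mu\alpha/4$. Hence $S+2F_*\ge\mu(L-1)-\mu^2\alpha/4$, and optimizing in $\mu$,
\begin{equation}\label{eq:cost}
S+2F_*\ge(L-1)^2/\alpha .
\end{equation}

\emph{Proof of \textup{(a)}.} Let $p=\lfloor J/(\log J)^2\rfloor$, and suppose that $F_J\le J^{14/5}$. Then $F_j$ cannot double on each of the last $\lceil5\log J\rceil$ intervals of length $p$ before $J$. So there is $L<J$, with $L=J-O(J/\log J)$, such that
\[
F_*=F_{L+1}\le J^{14/5}\quad\text{and}\quad F_*\le2F_{L+1-p}.
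\]
Consider a word of length $L$ with these properties. For the $p-1$ indices $L+1-p\le j<L$ we have $F_j\ge F_*/2$ and $\kappa(q_j)\ge\kappa(2/m_j)\ge m_j^{-1/2}$. The corresponding $m_j$ sum to at most $F_*$. By Jensen's inequality, for large $J$,
\[
S\ge\frac{F_*}2\cdot\frac{(p-1)^{3/2}}{F_*^{1/2}}\ge F_*J^{1/11}.
\]
Thus $F_*\log F_*=o(S)$, and \eqref{eq:upper} and \eqref{eq:cost} give $\P[w]\le\exp(-(1-o(1))J^2/\alpha)$, uniformly over these words. There are at most $J^{6J+1}$ of them, which proves (a).

\emph{Proof of \textup{(b)}.} Let $\beta_M=\sum_{h\le M}(t_h-t_{h-1})/(2h-1)$ and $\mu=J/\beta_M$. Form a word from $\lceil\mu(t_h-t_{h-1})/(2h-1)\rceil$ copies of the pair $(h,h)$, for $h=1,\dots,M$ in this order. Its length $L$ lies in $[J,J+M]$. Implied constants below may depend on $M$.

For $t\ge1$ we have $\pi_h(t)\ge\P[T(h-1)\le1]\,e^{-t/h}$. If $U$ is a Gamma variable of integer shape at least $1$, and $0\le\theta\le3$, then
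\[
\E[\ind_{\{U\ge1\}}e^{-\theta U}]=\P[U\ge1+\theta]\,\E e^{-\theta U}\ge e^{-4}\,\E e^{-\theta U}.
\]
Since $1/\gamma_j-1\le3$, repeating the derivation of \eqref{eq:product} with these indicators gives $\P[w]\ge e^{-O(J)}\prod_j\gamma_j^{F_j}$. The sequence $q_j$ is nonincreasing and $2+q=e^{\kappa(q)}+e^{-\kappa(q)}$, so backward induction shows that $\gamma_j\ge e^{-\kappa(q_j)}$. Along the $h$-th block, $F_j$ increases linearly from $\mu t_{h-1}+O(1)$ to $\mu t_h+O(1)$. Therefore
\begin{align*}
-\log\P[w]&\le\mu^2\sum_{h\le M}\frac{\kappa_h(t_h^2-t_{h-1}^2)}{2(2h-1)}+O(J)\\
&=-\mu^2\int_0^{t_M}t\varphi'(t)\,dt+O(J)\le\frac{\alpha J^2}{4\beta_M^2}+O(J).
\end{align*}
By \eqref{eq:area}, $\beta_M\to\alpha/2$. Taking $M$ large proves (b).
\end{proof}

\begin{prop}\label{prop:overshoot}
Almost surely $\limsup_n\omega_n/\sqrt{\log r}=\sqrt\alpha$. For each $\varepsilon>0$, the probability $\P[\omega_n>\varepsilon\sqrt{\log r}]$ tends to $0$.
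\end{prop}

\begin{proof}
By symmetry it suffices to consider the right end of the backbone. By the Borel--Cantelli lemma, almost surely the conclusions of Theorem \ref{thm:odo} hold for all large $n$.

\emph{The upper bound.} Let $\alpha''>\alpha$ and $J(X)=\lceil\sqrt{\alpha''\log X}\rceil$. The bounds of Proposition \ref{prop:tip}(a) with $J=J(X)$ are summable in $X$. So almost surely, for all large $X$, the columns $>X-J(X)$ contain more than $J(X)^{14/5}$ particles at time $\tau_X$.

Let $n$ be large, and let $(X,0)\in A_n$ with $X\ge r$. Then $\tau_X\le n$, and $J(X)^{14/5}$ is at least of order $\ell^{7/5}$, which is much larger than $\ell^{4/3}$. Theorem \ref{thm:odo}(ii) forces $X-J(X)<\lceil r\rceil$. This implies $X\le2r$, and then $X-r\le\sqrt{\alpha''\log r}+O(1)$.

For the second assertion take $J=\lfloor\varepsilon\sqrt{\log r}\rfloor-1$ and $X=\lceil r\rceil+J$. If $(X,0)\in A_n$ and Theorem \ref{thm:odo}(ii) holds, then the chain seen from $X$ has $F_J\le C\ell^{4/3}\le J^{14/5}$. The probability of this tends to $0$.

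\emph{The lower bound.} Let $\alpha'<\alpha$, and take $M$ from Proposition \ref{prop:tip}(b). Put $X_i=\lfloor i\log i\rfloor$ and $J_i=\lfloor\sqrt{\alpha'\log X_i}\rfloor$. Consider the event that the chain seen from $X_i$ has $h_j^\pm\le M$ for all $j\le J_i$. For large $i$ these events have probability at least $1/X_i$ and depend on disjoint sets of columns. Almost surely, infinitely many of them occur. Also, by Lemma \ref{lem:poisson}(c), almost surely $T_{(x,+)}(M)\le3M\log x$ for all large $x$.

Take a large $i$ for which the event occurs, and put $n=\tau_{X_i}$ and $x=X_i-J_i$. Then $u_n(x)<T_{(x,+)}(M)\le3M\ell$. By Theorem \ref{thm:odo}(i), $d_x\le C\ell^{1/3}$, so $X_i-r\ge J_i-C\ell^{1/3}$. In particular $X_i\ge r/2$, and hence $\omega_n\ge(\sqrt{\alpha'}-o(1))\sqrt{\log r}$.
\end{proof}

\subsection{Inner and outer errors}

We work on the very likely event of Theorem \ref{thm:odo}, and begin with upper bounds. For $|x|\le r$ let $Y^*_x$ be the maximum of $|Y_{(x,\pm)}(h)|$ over both signs and $1\le h\le n$. For $h\ge1$, the vertex $(x,\pm h)$ is occupied if and only if $T_{(x,\pm)}(h)\le u(x)$. If $(x,0)$ is vacant, then $u(x)=0$. Parts (i) and (iii) of Theorem \ref{thm:odo} now give, for a vertex $z$ in column $x$,
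\begin{equation}\label{eq:column}
\begin{aligned}
r-\|z\|&\le Y_x^*+C\ell^{1/3}&&\text{if }z\notin A_n,\ |x|\le r,\\
\|z\|-r&\le Y_x^*+C\ell^{1/3}&&\text{if }z\in A_n,\ |x|\le r,\\
\|z\|-r&\le\omega_n+o(\sqrt\ell)&&\text{if }z\in A_n,\ |x|>r.
\end{aligned}
\end{equation}
Vacant vertices with $|x|>r$ have $r-\|z\|<0$.

Call $e=(x,\pm)$ a \emph{bulk} half-tooth if $d_x\ge\sqrt r$. There are $(4+o(1))r$ of them. With $\eta=r^{-1/5}$, put
\[
Z_e=\sqrt{3H_e(u(x))}-d_x,
\]
and define $\underline Z_e$ and $\overline Z_e$ in the same way, with $u(x)$ replaced by $(d_x-\eta)^4/18$ and $(d_x+\eta)^4/18$ respectively. Theorem \ref{thm:odo}(i) gives
\begin{equation}\label{eq:sandwich}
\underline Z_e\le Z_e\le\overline Z_e\qquad\text{for all bulk }e.
\end{equation}
The pairs $(\underline Z_e,\overline Z_e)$ are independent. By Lemma \ref{lem:md}(a), uniformly over bulk $e$ and $\eta\le y\le\ell$,
\begin{equation}\label{eq:tails}
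\P[\pm\underline Z_e>y]=(1+o(1))\Pb(2y),\qquad \P[\pm\overline Z_e>y]=(1+o(1))\Pb(2y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:law}]
By \eqref{eq:tails}, both $2\underline Z_e$ and $2\overline Z_e$ are asymptotically standard normal. Part (a) follows from independence, \eqref{eq:sandwich} and the identity $3h_i-d_{x_i}^2=2d_{x_i}Z_{e_i}+Z_{e_i}^2$.

For (b), choose $y,y'$ with $2y=b_n+(s+o(1))/b_n$ and $2y'=b_n+(t+o(1))/b_n$. Then $4r\Pb(2y)\to e^{-s}$ and $4r\Pb(2y')\to e^{-t}$. By \eqref{eq:sandwich}, the probability that $-y\le Z_e\le y'$ for all bulk $e$ lies, up to $o(1)$, between
\[
\prod_e\big(1-\P[\underline Z_e<-y]-\P[\overline Z_e>y']\big)
\quad\text{and}\quad
\prod_e\big(1-\P[\overline Z_e<-y]-\P[\underline Z_e>y']\big).
\]
For the second product we used that the two events in each factor are disjoint. By \eqref{eq:tails}, both products tend to $\exp(-e^{-s}-e^{-t})$.

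With probability tending to $1$, all bulk $e$ have $|Z_e|\le\ell$. The last occupied vertex of $e$ then has $\|z\|-r=Z_e$, and the first vacant one has
\[
r-\|z\|=d_x-\sqrt{(d_x+Z_e)^2+3}=-Z_e+O(r^{-1/2}).
\]
So the errors restricted to bulk columns have the stated limit law.

There are $O(\sqrt r)$ other columns with $|x|\le r$. By Lemma \ref{lem:md}(b), the probability that one of them has $Y_x^*\ge0.6\sqrt{\log r}$ is at most $r^{1/2-0.72+o(1)}$, which tends to $0$. The columns $|x|>r$ are controlled by the second assertion of Proposition \ref{prop:overshoot}. Since $y,y'\sim\sqrt{(\log r)/2}$ and $0.6<1/\sqrt2$, \eqref{eq:column} shows that the columns outside the bulk do not affect the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Let $c>1/\sqrt2$. Apply Lemma \ref{lem:md}(b) with $Q=2^i$ to the $O(Q)$ half-teeth with $|x|\le Q$. The total probability is at most $Q^{1-2c^2+o(1)}$, which is summable in $i$. Given $n$, choose $Q\in[r,2r)$. We conclude that almost surely
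\[
\limsup_{n\to\infty}\ \max_{|x|\le r}Y_x^*/\sqrt{\log r}\le1/\sqrt2 .
\]
By \eqref{eq:column}, $\limsup\delta_I/\sqrt{\log r}\le1/\sqrt2$. Moreover $\delta_O\ge\omega_n$ and $\alpha>1/2$, so \eqref{eq:column} and Proposition \ref{prop:overshoot} give $\limsup\delta_O/\sqrt{\log r}=\sqrt\alpha$.

Now let $0<c<1/\sqrt2$ and $y=c\sqrt{\log r}$. By \eqref{eq:tails} and independence, the probability that no bulk half-tooth has $\underline Z_e>y$ is at most $\exp(-r^{1-2c^2+o(1)})$. The same bound holds for the probability that none has $\overline Z_e<-y$. These bounds are summable in $n$. By \eqref{eq:sandwich}, almost surely $\delta_O\ge y$ and $\delta_I\ge y-\sqrt3$ for all large $n$. So both lower limits are at least $1/\sqrt2$.

Finally, Theorem \ref{thm:law}(b) shows that $\delta_O/\sqrt{\log r}\to1/\sqrt2$ in probability. The convergence is almost sure along a subsequence, which identifies the lower limit of $\delta_O/\sqrt{\log r}$.
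\end{proof}

\section{Rotor-Router Aggregation}\label{sec:rotor}

Give each vertex of $\C$ an arbitrary cyclic order of its neighbours and an arbitrary initial rotor. Let $R_n$ be the cluster formed by $n$ particles started at $o$. The inner bound in \cite{HS} has errors of order $n^{1/6}$ along the backbone and $n^{1/3}$ along the teeth. A deterministic version of the barrier argument gives bounded errors, on both sides. The barriers are modifications of the sandpile obstacle of \cite{HS}.

\begin{thm}\label{thm:rotor}
Let $r\ge7$. For every choice of cyclic orders and initial rotors, each half-tooth $(x,\pm)$ has a height $H$ in $R_n$ with
\[
|H-d_x^2/3|\le14 .
\]
The vertex $(x,0)$ belongs to $R_n$ if $|x|<r-6$, and does not if $|x|>r+74$.
\end{thm}

\begin{proof}
The numbers of particles that a vertex sends to its different neighbours differ by at most $1$. Let $w(x)$ be the smallest of these four numbers at $(x,0)$.

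Consider a half-tooth of height $H$ in column $x$, and let $a_y$ count the steps from level $y$ to level $y+1$. Then $a_H=0$. For $1\le y\le H$, the net flow from level $y-1$ to level $y$ is $H-y+1$, so $|a_{y-1}-a_y-(H-y+1)|\le1$. Summing gives $|a_0-H(H+1)/2|\le H$. As $a_0\in\{w(x),w(x)+1\}$, we obtain
\begin{equation}\label{eq:rotortooth}
|H-\sqrt{2w(x)}|\le2 .
\end{equation}
The net flow from $(x,0)$ to $(x+1,0)$ is within $1$ of $w(x)-w(x+1)$. Write $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$ and
\[
\mathcal Lf=\Delta f+n\ind_{\{0\}}-2\sqrt{2f}.
\]
Counting the particles in column $x$ gives $|\mathcal Lw(x)|\le7$ for all $x$.

Let $P_\pm(s)=(s^2\pm36)^2/18$, and define
\[
w_+(x)=P_+(d_x),\qquad w_-(x)=\tfrac1{18}(d_x^2-36)_+^2 .
\]
Then $\Delta P_\pm(s)=\frac23s^2+\frac19\pm8$, and
\[
P_+(r+1)-P_+(r-1)\ge n\ge P_-(r+1)-P_-(r-1).
\]
The second derivative of $s\mapsto P_+(s_+)$ is at most $\frac23s_+^2+8$, so its second difference is at most $\frac23s_+^2+\frac19+8$. Also $2\sqrt{2w_+}=\frac23d_x^2+24$. Hence $\mathcal Lw_+<-15$ everywhere; at $x=0$ the source is compensated by the last display.

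Now let $d_x>6$. Replacing $P_-$ by $w_-$ changes the value at no more than one neighbour of $x$, and at none if $x=0$. The change is at most $P_-(5)<8$. Since $2\sqrt{2w_-}=\frac23d_x^2-24$, we get $\mathcal Lw_->8$ wherever $w_->0$.

If $w-w_+$ had a positive maximum at $x$, then $\mathcal Lw(x)\le\mathcal Lw_+(x)<-15$. If $w_--w$ had a positive maximum at $x$, then $\mathcal Lw(x)\ge\mathcal Lw_-(x)>8$. Both are impossible. As $w$ and $w_-$ have finite support, it follows that $w_-\le w\le w_+$, that is, $|\sqrt{2w(x)}-d_x^2/3|\le12$. With \eqref{eq:rotortooth} this gives the bound on the heights.

Finally, $w(x)>0$ for $|x|<r-6$. Also $w(\pm\lceil r\rceil)\le72$, so at most $73$ particles settle beyond either of the columns $\pm\lceil r\rceil$.
\end{proof}

\paragraph*{Remarks.}
Since $\delta_O(n+1)\ge\delta_O(n)-o(1)$, Theorem \ref{thm:as} shows that the limit points of $\delta_O(n)/\sqrt{\log r}$ almost surely fill the interval $[1/\sqrt2,\sqrt\alpha]$.

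The tentacles constructed in Proposition \ref{prop:tip}(b) are not bare segments. Their teeth get longer towards the base, which makes it easier for later particles to pass. Restricting that construction to empty teeth would give only $2/\kappa_1\approx1.52$ in place of $\alpha$.

We have not determined the law of the overshoot $\omega_n$ at a fixed large time. The chain \eqref{eq:chain} suggests that it is of order one.

\end{document}
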